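# All meromorphic solutions to the damped KMM system

Claude

*Autonomous unpublished manuscript*

## Abstract

The Kraenkel–Manna–Merle (KMM) system governs short electromagnetic waves in saturated ferrites. Jin and Lin found one family of exact solutions with Gilbert damping by the consistent tanh expansion (CTE). Here Painlevé analysis is combined with Nevanlinna theory in two variables to find all solutions of the damped system that are meromorphic globally in one variable and locally in the other. No ansatz, travelling wave form or growth condition is assumed. There are exactly two nontrivial families: that of Jin and Lin, and a family of elliptic functions of an exponential. Only the second contains real magnetic fields. It follows that every nontrivial damped solution that is rational in the coordinates and in exponentials of linear phases belongs to the first family. We also show that damping excludes smooth rogue waves on any background, and we determine the rational solutions of the undamped system.

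## 1. Introduction

Much of what is known about nonlinear waves comes from closed-form solutions. For a non-integrable equation these are usually sought by the truncated Painlevé expansion [1], the CTE method [2] or a similar ansatz, and such methods cannot tell what they have missed. For travelling waves, Nevanlinna theory sometimes gives a complete list. Eremenko found all meromorphic travelling waves of the Kuramoto–Sivashinsky equation [3], and Conte, Musette, Ng and Wu did the same for the complex Ginzburg–Landau equations [4].

Those are theorems on ordinary differential equations. Rogue waves, multi-solitons and their interactions are not travelling waves, so deciding whether they exist requires a classification for the partial differential equation itself.

We give such a classification for the damped KMM system [5, 6]
$$A_{xt}=-BB_x,\qquad B_{xt}=BA_x-sB_x, \tag{1}$$
where $s$ is the Gilbert damping parameter. The normalized magnetic field is $H^y=-(1+A_x)$, $H^z=-B_x$. As in [6] we put $u=A_x$ and $v=iB$, so that
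$$u_t=vv_x,\qquad v_{xt}=uv-sv_x. \tag{2}$$
This system is invariant under $v\to-v$ and under the changes of coordinate
$$(u,v)\to\big(X_x\,u(X,t),\ v(X,t)\big),\qquad X=X(x). \tag{3}$$
A solution is called *trivial* if $v_x\equiv0$. The trivial analytic solutions are $(u(x),0)$ and $(0,v(t))$.

The original KMM system ($s=0$) is integrable. Its multi-solitons were obtained by Hirota's method in [7] and by inverse scattering in [8], and multi-pole solitons by a Darboux transformation in [9]. Rogue waves and their interactions with solitons were constructed in [6], and oscillating rogue waves in [10]. For $s\ne0$, Jin and Lin [6] found a tanh family containing an arbitrary function of $x$. Later studies of the damped case use sub-equation methods [11] or Lie symmetry reductions [12]. To our knowledge, no completeness result is available.

Our main result is Theorem 1. For $s\neq0$ it lists every solution that is meromorphic for all complex $t$ and for $x$ in an arbitrarily small disc, or the other way round. All the nontrivial ones are, up to (3), travelling waves of one Duffing equation. The integration of that equation is classical [13]. What is new is the proof that no other solutions occur. The idea of building small auxiliary functions from Laurent series comes from the theory of ordinary differential equations; see in particular Halburd and Wang [14].

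The paper is arranged as follows. Section 2 identifies the CTE solutions of the original system. Section 3 treats rogue waves with and without damping. Section 4 contains the classification, and Section 5 a summary.

## 2. Consistent tanh expansion for the original KMM system

For $s=0$, the CTE solution in [6, Eq. (5)] can be written as
$$v=2f_t\tanh f-\frac{f_{tt}}{f_t},\qquad u=-v_x .$$
Whenever $u=-v_x$, both equations (2) reduce to $(v_t+v^2/2)_x=0$, that is, to $v_t+v^2/2=\sigma(t)$.

Let $\chi_1,\chi_2$ be independent solutions of $2\chi_{tt}=\sigma\chi$. Near a generic point, $v=2\partial_t\ln(X(x)\chi_1+\chi_2)$. Put $g=\chi_2/\chi_1$. Since $g_t\chi_1^2$ is constant, we obtain
$$u=\frac{2X_xg_t}{(X+g)^2},\qquad v=\frac{2g_t}{X+g}-\frac{g_{tt}}{g_t}. \tag{4}$$
Conversely, (4) solves (2) with $s=0$ for arbitrary $X(x)$ and $g(t)$, and it is the CTE solution with $e^{2f}=g/X$.

Formula (4) is Liouville's classical solution of $(\ln u)_{xt}=u$. All rogue wave and interaction solutions of [6] are instances of it, because the functions $\phi$ used there have the form $X(x)+g(t)$. We now show that this is unavoidable.

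## 3. Rogue wave and interaction solutions

System (2) implies
$$(u^2-v_x^2)_t=2s\,v_x^2. \tag{5}$$
The rogue waves of [6] have smooth fields $u,v_x$, although $v$ is singular on a line. For solutions on the real plane we therefore require only that $u,v_x\in C^1(\mathbb R^2)$ and that (2) hold on a dense open set. Then (5) holds everywhere by continuity.

***Case I.*** $s=0$.

Suppose that $u,v_x$ are analytic and tend to zero as $t\to+\infty$ for each $x$. By (5), $(u-v_x)(u+v_x)\equiv0$, so one factor vanishes identically.

The same holds for any nontrivial solution that is rational in $t$ with coefficients analytic in $x$. Indeed, for generic $x$ we have $v_x/v=O(1)$ and $u=v_{xt}/v=O(1/t)$ as $t\to\infty$. Hence $v_x^2=u_tv_x/v\to0$, and (5) applies again.

***Case II.*** $s\ne0$.

Suppose that, for each $x$, the pair $(u,v_x)$ has the same finite limit as $t\to+\infty$ and as $t\to-\infty$. Then (5) gives $\int_{\mathbb R}v_x^2\,dt=0$. If $v_x^2$ is real and of one sign, this forces $v_x\equiv0$.

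Together with Section 2, this proves the following.

**Proposition 1.** *For $s=0$, every nontrivial solution as in Case I has the form (4) near a generic point, up to the sign of $v$. None has real fields, since $A_x^2+B_x^2\equiv0$. For $s\ne0$, every solution as in Case II with $B$ real, or with $v$ real, is trivial.*

## 4. Exact solutions for the damped KMM system

From now on $s\ne0$ and $D\subset\mathbb C$ is an open disc. We consider a nontrivial solution of (2) that is meromorphic on one of the domains
$$\text{(a)}\quad x\in D,\ t\in\mathbb C;\qquad\qquad\text{(b)}\quad x\in\mathbb C,\ t\in D. \tag{6}$$

Put $u=\frac s3\tilde u(x,\frac{st}3)$ and $v=\frac{2s}3y(x,\frac{st}3)$. After dropping the tilde and renaming the time variable, (2) becomes
$$u_t=4yq,\qquad q_t+3q=uy,\qquad q=y_x. \tag{7}$$
Since $q\not\equiv0$, we have $u_t\not\equiv0$. Also $y_t\not\equiv0$, for otherwise $u=3q/y$ would not depend on $t$. From (7),
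$$4y^2=\frac{u_{tt}+3u_t}{u}-\frac{u_t}{u}\,\frac{y_t}{y},\qquad (u^2-4q^2)_t=24q^2. \tag{8}$$

Define
$$F=y_{tt}+3y_t+2y-2y^3,\qquad c=\frac Fy,\qquad w=\frac{y_t}{y},$$
$$P=y(F_t+3F)-y_tF=y^2(c_t+3c). \tag{9}$$
We first show that $P$ has no poles, and then that $P\equiv0$. The solutions follow from this identity.

### 4.1. Painlevé analysis at the poles

By a *pole* we mean an irreducible component of the polar set of $y$. Expansions are taken at generic points of the pole.

No pole is a line $x=\text{const}$. If it had order $n\ge1$, then $u=(q_t+3q)/y$ and $u_t$ would have at most a simple pole there. But $4yq$ would have a pole of order $2n+1$.

Thus each pole is locally a graph $t=\psi(x)$. Put $\tau=t-\psi(x)$, and let $u$ have order $d\in\mathbb Z$ in $\tau$. The first identity in (8) shows that the pole of $y$ is simple, and that its residue satisfies
$$4y_{-1}^2=d(d-1)+d=d^2. \tag{10}$$
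We call the pole *fixed* if $\psi$ is constant, and *moving* otherwise.

At a moving pole, $q$ has order $-2$. Hence $d=-2$ and $y_{-1}=\epsilon=\pm1$. For the calculation we use the symmetries to arrange $\epsilon=1$ and $\psi=-x$. Then
$$y=\tau^{-1}+\sum_{j\ge0}y_j(x)\tau^j,\qquad q=-\tau^{-2}+(y_1+y_0')+(2y_2+y_1')\tau+\cdots .$$
By (7) and (8), both $yq$ and $q^2$ are $t$-derivatives of meromorphic functions. Their residues must vanish, so
$$y_0'=0,\qquad 2y_2+y_1'=0. \tag{11}$$
Integrating $u_t=4yq$ gives
$$u=2\tau^{-2}+4y_0\tau^{-1}+u_0+4(y_0y_1-y_2)\tau+\cdots .$$
The coefficients of $\tau^{-2},\tau^{-1},\tau^0$ in $q_t+3q=uy$ now read
$$-3=6y_0,\qquad 0=2y_1+4y_0^2+u_0,\qquad 3y_1=8y_0y_1+u_0y_0-2y_2 .$$
Thus $y_0=-\frac12$ and $y_2=\frac14-3y_1$. Writing $y_1=\frac1{12}+k$, we get $k'=6k$ from (11). In the original coordinate, therefore,
$$\epsilon y=\frac1\tau-\frac12+\Big(\frac1{12}+k\Big)\tau-3k\tau^2+O(\tau^3),\qquad k'=-6\psi'k. \tag{12}$$
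The sign $\epsilon$ and the function $k$ may differ from pole to pole.

From (12) we find
$$\begin{aligned}
y^2&=\tau^{-2}-\tau^{-1}+\big(\tfrac5{12}+2k\big)-\big(\tfrac1{12}+7k\big)\tau+O(\tau^2),\\
w&=-\tau^{-1}-\tfrac12+\big(2k-\tfrac1{12}\big)\tau-\tfrac{15}2k\tau^2+O(\tau^3),\\
\epsilon F&=-6k\tau^{-1}+21k-\big(\tfrac{73}2k+6k^2\big)\tau+O(\tau^2).
\end{aligned}$$
In the last line the undetermined coefficient $y_3$ cancels between $y_{tt}$ and $2y^3$. Consequently
$$c=-6k\big(1-3\tau+\tfrac92\tau^2\big)+O(\tau^3), \tag{13}$$
$$G:=w_t+w-y^2+1=-6k\tau+O(\tau^2), \tag{14}$$
$$\epsilon(y_t+y)+y^2=3k-12k\tau+O(\tau^2). \tag{15}$$
By (13), $c_t+3c=O(\tau^2)$. Hence **$P$ is regular at every moving pole**.

### 4.2. Exclusion of fixed poles

In case (b), we remove the fixed poles by shrinking $D$. Identities proved on the smaller domain extend by analytic continuation. Case (a) needs an argument.

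**Lemma 1.** *In case (a) there are no fixed poles.*

*Proof.* Suppose that there is one, and translate it to $t=0$. Write $y=\sum y_j(x)t^j$, and similarly for $u$ and $q$. By (10) we may take $y_{-1}=d/2$. This is constant, so $q$ is regular and $u=(q_t+3q)/y$ vanishes at $t=0$. Hence $d\ge1$.

Next, $q=u_t/(4y)$ has order $d$, with $u_d=2q_d$. Thus $y_0,\dots,y_{d-1}$ are constants and $y_d'=q_d\not\equiv0$. Using (3) on a smaller disc, we arrange
$$y_d=x,\qquad q_d=1,\qquad u_d=2.$$
For $j>d$, system (7) gives
$$\begin{aligned}
ju_j-2d\,q_j&=4\sum_{i=0}^{j-1-d}y_iq_{j-1-i},\\
jq_j-\tfrac d2u_j&=\sum_{i=0}^{j-1-d}y_iu_{j-1-i}-3q_{j-1},\qquad y_j'=q_j .
\end{aligned} \tag{16}$$
The determinant of the left-hand sides is $j^2-d^2\ne0$. Put $n=d+1$. By induction, all coefficients are polynomials in $x$, with
$$\deg u_j,\ \deg q_j\le\frac{j-d}n,\qquad \deg y_j\le\frac{j+1}n .$$

Give $x^it^j$ the weight $j-ni$. All terms of $y$ then have weight at least $-1$, and all terms of $u,q$ have weight at least $d$. Let $\bar y,\bar u,\bar q$ be the formal series of the terms with exactly these weights. They satisfy (7) without the term $3q$.

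For $j\ge0$, the coefficient $\bar y_j$ has no constant term. So the corresponding recurrence (16) determines these three series uniquely from their initial terms. Substitution then shows that
$$\bar y=\frac d{2t}+\frac{xt^d}{1-\zeta/n},\qquad \bar u=2\bar q=\frac{2t^d}{(1-\zeta/n)^2},\qquad \zeta=xt^n .$$
Here $\bar y_t=\bar y^2+\sigma$, with $\sigma=-d(d+2)/(4t^2)$. The parts of $F$ and $P$ of lowest weights, $-3$ and $-5$, are therefore
$$\bar F=2\sigma\bar y+\sigma_t,\qquad \bar P=\sigma_t\bar y^2+\sigma_{tt}\bar y-\sigma\sigma_t .$$
Thus $t^5\bar P=p(\zeta)=\sum p_i\zeta^i$ is a rational function with a double pole at $\zeta=n$.

On the other hand, $P$ is singular only on the fixed poles, and to order at most five. Their positions form a discrete subset of $\mathbb C$. Choose an entire function $E(t)=t^5(1+O(t))$ that vanishes to order five at each of them. Then
$$EP=\sum_{j\ge0}e_j(x)t^j$$
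is holomorphic on $D\times\mathbb C$. By the weight count, $e_{ni}$ is a polynomial of degree at most $i$ whose coefficient of $x^i$ is $p_i$.

Fix a closed disc in $D$ with centre $x_0$ and radius $\delta$. Since $p_i=e_{ni}^{(i)}(x_0)/i!$, Cauchy's inequalities give, for every $r>0$,
$$|p_i|\le\delta^{-i}r^{-ni}\max_{|x-x_0|=\delta,\ |t|=r}|EP| .$$
Hence $p$ is entire, which contradicts its pole at $\zeta=n$. ∎

In both cases we may now assume that all poles are moving. In particular, $P$ is holomorphic.

### 4.3. Growth estimates

We need the lemma on the logarithmic derivative on the product of a plane and a disc. On $\mathbb C^n$ it is due to Vitter [15]. We derive the required version from two one-variable results.

* **Gol'dberg–Grinshtein estimate** [16]. If $f$ is meromorphic near $|\eta|\le r'$, $f(0)=1$ and $0<r<r'$, then
$$m(r,f'/f)\le\log^+\frac{r'\,T(r',f)}{r(r'-r)}+C_0,$$
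with an absolute constant $C_0$.
* **Borel's lemma** [17, Lemma 2.4]. If $\Phi\ge1$ is continuous and nondecreasing, then $\Phi(\ell+1/\Phi(\ell))\le2\Phi(\ell)$ outside a set of finite measure.

Let $\eta_1\in\mathbb C$ be the global variable in (6). Let $\eta_2$ be the other variable, normalized so that $D$ is the unit disc. For $\ell\ge1$, write $\langle\cdot\rangle$ for the mean over the torus
$$|\eta_1|=e^{\ell},\qquad|\eta_2|=e^{-1/\ell}.$$
Torus means of plurisubharmonic functions are nondecreasing and convex in the logarithms of the radii.

On our domain every effective divisor $Z$ has a holomorphic defining function $h$, and every meromorphic $f$ is a quotient $h_1/h_0$ of coprime holomorphic functions. Put
$$N(Z)=\langle\log|h|\rangle,\qquad m(f)=\langle\log^+|f|\rangle,\qquad T(f)=\langle\log\max(|h_0|,|h_1|)\rangle .$$
These are functions of $\ell$, and $N$ and $T$ are defined up to additive constants. The function $N$ is additive in $Z$ and bounded below in $\ell$. Up to bounded terms,
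$$T(f)=m(f)+N(\text{polar divisor of }f),\qquad T(1/f)=T(f),$$
and $T$ is subadditive on sums and products.

**Lemma 2.** *Let $f\not\equiv0$, and let $\partial$ be $\partial_x$ or $\partial_t$. As $\ell\to\infty$ outside a set of finite measure,*
$$m(\partial f/f)=O(\log^+T(f)+\log\ell).$$

*Proof.* Multiplying $f$ by integer powers of $\eta_1,\eta_2$ changes $T(f)$ by $O(\ell)$. It changes $\partial f/f$ by a function bounded on the tori. So we may assume that $h_0h_1$ does not vanish identically on either coordinate axis.

Let $\ell<\ell'\le\ell+1$, and let $r<r'$ be the corresponding radii of the variable $\eta$ being differentiated. For either variable,
$$\frac{r'}{r(r'-r)}=O\Big(\frac{\ell^2}{\ell'-\ell}\Big).$$
Freeze the other variable at a generic point of its circle. Jensen's formula and the sub-mean inequality give
$$T\Big(r',\frac f{f(0)}\Big)\le\frac1\pi\int_0^{2\pi}\log\max(|h_0|,|h_1|)(r'e^{i\theta})\,d\theta-\log|h_0(0)h_1(0)| .$$
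By monotonicity of the means, the average of the right side over the frozen variable is at most $2T(f)(\ell')+O(1)$. Averaging the Gol'dberg–Grinshtein estimate and using the concavity of $\log(1+\cdot)$, we get
$$m(\partial f/f)(\ell)\le\log^+T(f)(\ell')+2\log\ell+\log\frac1{\ell'-\ell}+O(1).$$
Now take $\Phi=\max(1,T(f))$ and $\ell'=\ell+1/\Phi(\ell)$, and apply Borel's lemma. ∎

Since $y$ depends on $\eta_1$, the mean defining $T(y)$ is unbounded even when $|\eta_2|$ is held at $e^{-1}$. By convexity, $T(y)$ grows at least linearly in $\ell$.

Let $S$ denote any quantity that is $o(T(y))$ outside a set of finite measure. All estimates below are understood outside such a set. If $T(f)=O(T(y))$, Lemma 2 gives
$$m(\partial f/f)=S,\qquad T(\partial f)\le2T(f)+S.$$
This applies to $y$, to $u=(y_{xt}+3y_x)/y$, and to their derivatives. The first identity in (8) then yields
$$m(y)=S. \tag{17}$$

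Call $f$ *small* if $T(f)=S$. We say that a property holds at *almost all poles* if the poles where it fails form a divisor with $N=S$. By (17), the whole polar divisor of $y$ has $N=T(y)+S$. So finitely many such exceptions never exhaust the poles. We shall use three facts.

* **(S1)** The small functions form a field closed under $\partial_x$ and $\partial_t$. It does not contain $y^2$.
* **(S2)** A nonzero small function is finite and nonzero at almost all poles. Hence a small function that vanishes at almost all poles is identically zero.
* **(S3)** A polynomial in $y$ and its derivatives, with small coefficients, is small if it is regular at almost all poles.

Facts (S1) and (S2) follow directly from the properties of $T$. In (S3), the polynomial has $m=S$ by (17) and Lemma 2. Its polar divisor is bounded by those of the coefficients plus a fixed multiple of the exceptional poles, so $N=S$ as well.

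### 4.4. Vanishing of $P$

By (S3), $P$ is small. We suppose that $P\not\equiv0$ and reach a contradiction in three steps.

**Step 1. There is a small function $\gamma$ equal to $-6k$ at almost all poles.**

Put $M=P_t+6P$, which is small. In the ring of differential polynomials, modulo multiples of $y$,
$$P\equiv-y_tF,\qquad M\equiv-(y_{tt}+3y_t)F\equiv-F^2 .$$
So $My_t-PF$ is divisible by $y$. In other words,
$$L=Mw-Pc$$
is a differential polynomial in $y$.

If $M\equiv0$, then $c=-L/P$ is small by (13) and (S3), and we take $\gamma=c$.

If $M\not\equiv0$, put $\rho=P/M$ and $J=L/M=w-\rho c$. Define $b=J_t+J-y^2+1$, which is a differential polynomial with small coefficients. Using $c_t=P/y^2-3c$, we find
$$b=G+\mu c-\frac{\rho P}{y^2},\qquad\mu=2\rho-\rho_t .$$
By (13) and (14), $b$ is regular at almost all poles, so it is small. Its value there is $-6k\mu$. If $\mu\not\equiv0$, take $\gamma=b/\mu$.

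If $\mu\equiv0$, then $b=-6k\tau+O(\tau^2)$ at almost all poles. By (S2), $b\equiv0$. Hence $k=0$ at almost all poles, and we take $\gamma=0$.

**Step 2. The function $y$ satisfies a Riccati equation.**

By Step 1, (13) and (S3), the function $a=F-\gamma y=y(c-\gamma)$ is small. Substituting $c=\gamma+a/y$ into (9) gives
$$P=(\gamma_t+3\gamma)y^2+(a_t+3a)y-ay_t .$$
If $a\equiv0$, then $y^2$ would be small, because $P\not\equiv0$. Hence $a\not\equiv0$, and
$$y_t=\alpha y^2+\beta y+R$$
with small $\alpha,\beta,R$.

Comparing the terms in $\tau^{-2}$ gives $\alpha=-\epsilon$ at almost all poles, so $\alpha^2\equiv1$ by (S2). After changing the sign of $y$ if necessary, $\alpha\equiv-1$ and $\epsilon=1$ at almost all poles. By (15), $(\beta+1)y+R$ is regular there, so $\beta\equiv-1$. Therefore
$$R=y_t+y+y^2=3k-12k\tau+O(\tau^2) \tag{18}$$
at almost all poles. Another application of (S2) gives $R_t+4R\equiv0$.

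Differentiating the Riccati equation gives $F=R_t+2R-2Ry$. Since $P\not\equiv0$, it follows that $R\not\equiv0$. By (18), $k\not\equiv0$ on almost all poles.

**Step 3. The motion of the poles gives a contradiction.**

The function $C_1=R_x/(2R)$ is small. It is independent of $t$, because $R_t=-4R$. On almost every pole, take the logarithmic derivative of $R(x,\psi(x))=3k(x)$. By (12),
$$2C_1-4\psi'=-6\psi',\qquad\text{so}\qquad\psi'=-C_1 .$$
Differentiating the series (12) now gives
$$y_x-C_1y_t=k'\tau+O(\tau^2).$$
The left side is small by (S3), and hence identically zero by (S2). Thus $k'=-6\psi'k$ vanishes on almost all poles. This is impossible, since these poles are moving and $k\not\equiv0$ on them.

We conclude that $P\equiv0$.

### 4.5. The complete list of solutions

Put $U=(y_{tt}+3y_t)/y=c+2y^2-2$. By (7), $(Uy)_x=(uy)_t$ and $U_x=c_x+u_t$. Hence
$$yc_x=uy_t-Uy_x .$$
Multiplying this relation by $y$, and separately applying $\partial_t+3$ to it, we obtain from (7)
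$$y^2c_x=y_t^2\Big(\frac{y_x}{y_t}\Big)_t,\qquad(\partial_t+3)(yc_x)=-y_xc_t. \tag{19}$$

Since $P\equiv0$, we have $c_t=-3c$. The second identity becomes $y_tc_x=3cy_x$. If $c\not\equiv0$, then $y_x/y_t=c_x/(3c)$ is independent of $t$. The first identity then gives $c_x\equiv0$, so $y_x\equiv0$, which is excluded.

Therefore $c\equiv0$, and (19) and (7) give
$$y_{tt}+3y_t+2y=2y^3,\qquad y_x=C(x)y_t,\qquad u=2C(x)(y^2-1). \tag{20}$$
Conversely, (20) implies (7).

On a disc where $C$ is holomorphic, let $Q_x=C$. Then $y$ depends only on $t+Q(x)$. The classical substitution $y=zW(z)$, $z=e^{-t-Q}$, gives $F=z^3(W''-2W^3)$. Hence
$$W'^2=W^4+\kappa$$
for a constant $\kappa$. Adding a constant to $Q$ replaces $W(z)$ by $\lambda W(\lambda z)$, and $\kappa$ by $\lambda^4\kappa$, with any $\lambda\ne0$.

***Case I.*** $\kappa=0$. Then $W=\pm1/(z+z_0)$. Here $z_0\ne0$ because $y_t\not\equiv0$, and we scale to $z_0=1$.

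***Case II.*** $\kappa\ne0$. We scale to $\kappa=-\frac14$. For the modulus $1/\sqrt2$ one has $(\operatorname{cn}')^2=\frac12(1-\operatorname{cn}^4)$, so $W=\frac i{\sqrt2}\operatorname{cn}(z+z_0)$.

Returning to the variables of (2), and replacing $Q$ by $2Q$ in Case I, we have proved the main result.

**Theorem 1.** *Let $s\ne0$, and let $(u,v)$ be a nontrivial solution of (2) that is meromorphic on either domain in (6). Then $v_x/v_t$ depends only on $x$, and*
$$v_{tt}+sv_t+\tfrac29s^2v=\tfrac12v^3 .$$
*On each $x$-disc where $v_x/v_t$ is holomorphic, and up to the sign of $v$, either*
$$u=\frac s3Q_x\big(\tanh^2\xi-2\tanh\xi-3\big),\qquad v=\frac s3(\tanh\xi-1),\qquad\xi=\frac{st}6+Q(x), \tag{21}$$
*or*
$$u=-\frac s3Q_x\big(2+z^2\operatorname{cn}^2(z+z_0)\big),\qquad v=\frac{i\sqrt2\,s}3\,z\operatorname{cn}(z+z_0),\qquad z=e^{-st/3-Q(x)}. \tag{22}$$
*Here $Q$ is holomorphic and nonconstant, $z_0$ is a constant, and $\operatorname{cn}$ has modulus $1/\sqrt2$. Conversely, (21) and (22) solve (2) for all such $Q$ and $z_0$.*

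Family (21) is the solution of Jin and Lin [6, Eq. (39)]. Three consequences follow.

**(i) Multi-soliton and interaction solutions**

In (22), the number of poles with $|t|\le r$ grows exponentially in $r$, so $v$ has infinite order in $t$. Hence every nontrivial solution on the domain (a) that has finite order in $t$ belongs to (21), up to the sign of $v$.

This covers all rational functions of $t$ and of finitely many exponentials $e^{\omega_jt}$, with coefficients analytic in $x$. It also covers rational expressions in elliptic or theta functions of phases linear in $t$. So no ansatz of multi-soliton, breather, rogue wave–soliton or soliton–cnoidal type in this class yields a further solution, however many terms it contains.

**(ii) Real magnetic fields**

Let $s$ be real. Solution (21) satisfies $v_t+sv/3=-v^2/2$. If $v=\pm iB$ with $B$ real, the real part of this equation gives $B=0$. Thus (21) never represents a real field of (1).

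By contrast, (22) with real $Q$ and $z_0$ gives
$$B=\frac{\sqrt2\,s}3\,z\operatorname{cn}(z+z_0),\qquad H^y=-1+\frac s3Q_x\big(2+z^2\operatorname{cn}^2(z+z_0)\big). \tag{23}$$
These fields are real and smooth wherever $Q$ is.

They are the only real fields in Theorem 1. Indeed, if $B$ is real then $C$ is real, and $Q$ can be chosen real. The function $V=-i\sqrt2\,W$ is then a nonzero real solution of $V''=-V^3$. Hence $V=\lambda\operatorname{cn}(\lambda z+z_0)$ with $\lambda>0$ and $z_0$ real, and $\lambda$ is absorbed into $Q$.

**(iii) A localized damped pulse**

Take $s>0$ and $Q=\ln(1+x^2)$ in (23). The solution is real and smooth on the whole plane, and $(H^y,H^z)\to(-1,0)$ as $|x|\to\infty$ at each time. As $t\to+\infty$, both $B$ and $H^z$ are $O(e^{-st/3})$ uniformly in $x$. The component $H^y$ relaxes to the static profile $-1+\frac{4sx}{3(1+x^2)}$.

## 5. Summary and discussions

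We have determined all solutions of the damped KMM system that are meromorphic globally in one variable and locally in the other. Apart from the trivial ones, they form the tanh family (21) and the elliptic family (22), and the real fields among them are exactly (23). Every other local analytic solution fails to continue meromorphically to either domain in (6). Separately, Proposition 1 excludes smooth damped rogue waves without any analyticity assumption.

The contrast with the integrable case comes from identity (5). For $s\ne0$ it forces the residue of $v_x^2$ to vanish at every pole, and this condition makes $P$ regular there. For $s=0$ the condition disappears, and multi-solitons exist.

Theorem 1 does not classify solutions with branch points in both variables. Nor does it treat the generalized KMM system with inhomogeneous exchange, for which a function playing the role of $P$ remains to be found.
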